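# Exact ground states of the power-law spin-glass chain: A rigorous benchmark

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional Ising spin glass with couplings decaying as $r^{-\sigma}$ is a standard test problem for optimization algorithms, but its difficulty has been assessed only by timing experiments. These found exponential running times of an exact method for $\sigma\lesssim2$. We prove that, with probability tending to one, an exact ground state of $L$ spins can be computed in quasi-polynomial time for every $\sigma>1$. For $\sigma>2$ the time is $L^{2+o(1)}$, almost linear in the number of couplings. For $1/2<\sigma\le1$ it is $\exp(L^{2-2\sigma+\varepsilon})$ for any $\varepsilon>0$. Typical instances can thus be solved in subexponential time everywhere outside the infinite-range regime, also in an external field.

## 1. Introduction

Finding a spin-glass ground state is NP-hard in the worst case [1], but this says little about random samples. Katzgraber [2] proposed the power-law chain [3] as a benchmark in which a single exponent $\sigma$ tunes the difficulty. He reported that the exact branch, cut and price algorithm takes a time $\sim L^{5.3}$ at $\sigma=3$ and an exponential time for $\sigma\lesssim2$. Parallel tempering [4] and evolutionary algorithms [5] have also been timed on this model, for fewer than 200 spins and without performance guarantees.

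Rigorous work has addressed the thermodynamics. There is no phase transition for $\sigma>1$ [6], the ground-state metastate is trivial for $\sigma>3/2$ [7], and spin-glass order has recently been proved for $1/2<\sigma<1$ [8]. Provably efficient algorithms exist for rapidly decaying chains at fixed temperature [9] and for approximate optimization of the Sherrington–Kirkpatrick model [10]. Neither gives exact ground states. We are not aware of an earlier proof of a subexponential running time for this benchmark at any $\sigma$.

Here we give such proofs for all $\sigma>1/2$. They rest on two new estimates: the low-lying states of an arc fall into few clusters, and excitations on opposite sides of a cut interact weakly. Both are guided by the domain-wall energy $\ell^{1-\sigma}$ of droplet theory [11], which we do not assume.

Several ingredients are borrowed. Recursive optimization of subsystems appears in [12, 13], and the merging and trimming of candidate lists in [14]. Counting undominated solutions is the method of Beier and Vöcking [15]. We also use Dudley's chaining [16], Ekeland's variational principle [17], and Gaussian conditioning in the spirit of Bolthausen [18]. The extraction of a mean-field component from the couplings in a window is also used in [8].

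## 2. Model

The spins $S_i=\pm1$ lie on a ring of $L$ sites, with

$$
H(S)=-\sum_{i<j}J_{ij}S_iS_j-\sum_ih_iS_i,\qquad J_{ij}=\frac{\epsilon_{ij}}{r_{ij}^{\sigma}},\qquad r_{ij}=\frac L\pi\sin\frac{\pi|i-j|}{L}. \tag{1}
$$

Here $|i-j|$ is the distance along the ring and the $\epsilon_{ij}$ are independent standard Gaussians. The fields $h_i$ are arbitrary fixed numbers, possibly zero. The normalization $c(\sigma)$ of [2] only rescales the energy and is omitted. Time means the number of arithmetic operations and comparisons on real numbers.

**Theorem.** *Fix $\sigma>1/2$ and $\varepsilon>0$. There is a deterministic algorithm which, with probability tending to one as $L\to\infty$, returns an exact ground state of (1) in time at most*

- *(a) $\exp(L^{2-2\sigma+\varepsilon})$ if $1/2<\sigma\le1$;*
- *(b) $\exp(C\log^{15}L)$ if $\sigma>1$;*
- *(c) $L^{2+o(1)}$ if $\sigma>2$.*

To treat (a) and (b) together, put $\alpha=\sigma$ if $\sigma>1$ and $\alpha=1+\varepsilon/3$ otherwise. Let $\Lambda=(\pi/2)^\sigma L^{\alpha-\sigma}$ and $n=\lceil\log_2L\rceil$. The variances $v_{ij}$ of the couplings satisfy

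$$
|i-j|^{-2\alpha}\le v_{ij}\le\Lambda^2|i-j|^{-2\alpha}. \tag{2}
$$

Both statements follow from the time bound $\exp(C\Lambda^2n^{15})$ proved below. Constants $C$ depend only on $\sigma$ and $\alpha$, and $L$ is large.

Let $S^*$ be a ground state and $\Delta(S)=H(S)-\min H$. Write $S^U$ for $S$ with the set $U$ flipped, and $\Delta(U)=\Delta((S^*)^U)$. For disjoint $U$ and $V$,

$$
\Delta(U\cup V)=\Delta(U)+\Delta(V)-X(U,V),\qquad X(U,V)=4\sum_{i\in U,\,j\in V}J_{ij}S_i^*S_j^*. \tag{3}
$$

The Hamming distance on a set $P$ is denoted by $\mathrm{ham}_P$.

An *arc* is a set of consecutive sites. Its *halving tree* is obtained by repeatedly splitting it into two arcs whose lengths differ by at most one. For an arc $A$ other than the whole ring, let $x_i$ be the distance from $i\in A$ to $A^c$, and put

$$
d_A(U)=\sum_{i\in U}x_i^{-\alpha}.
$$

The *pieces* of $A$ are the maximal nodes $P$ of its halving tree with $|P|\le\min_{i\in P}x_i$. They partition $A$, and maximality gives $|P|\le x_i\le6|P|$ on $P$. Since $\sum_i1/x_i\le Cn$, there are at most $Cn$ pieces.

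## 3. The low-energy landscape

### Two Gaussian tools

Let $\mathsf T$ be a finite set with a pseudometric $d$ and a cost $\Delta:\mathsf T\to[0,\infty]$. We call it *$N$-thin*, with $N\ge1$, if for every $\eta\in(0,1]$ there is a net of at most $\exp(N\eta^{-1/\alpha})$ points such that each $t$ lies within distance $\eta\Delta(t)$ of the net.

**Lemma 1.** *Let $\eta\in(0,1]$ and $\gamma^2=N\eta^{-1/\alpha}$. Each of the following holds with probability at least $1-e^{-\gamma^2}$.*

*(i) Let $G$ be a centered Gaussian process on an $N$-thin set, with $\mathrm{Var}\,G(t)\le u$ and $\mathrm{Var}(G(t)-G(t'))\le d(t,t')$. Then $|G(t)|\le C\gamma\sqrt{u+\eta\Delta(t)}$ for all $t$.*

*(ii) Let $d(U)=\sum_{i\in U}w_i$ for positive weights $w_i$, and take two families of sets that are $N$-thin for the metric $d(U\triangle U')$. Let $G$ be a centered Gaussian bilinear form with $\mathrm{Var}\,G(f,g)\le\|f\|^2\|g\|^2$, where $\|f\|^2=\sum w_if_i^2$. Then, for all $U$ and $V$ in the respective families,*

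$$
|G(1_U,1_V)|\le C\gamma\,[d(U)+d(V)+\eta\Delta(U)+\eta\Delta(V)].
$$

*Proof.* Put $\eta_k=2^{-k}\eta$ and $\gamma_k^2=N\eta_k^{-1/\alpha}$. Because $\alpha>1$, we have $\sum_k\gamma_k\sqrt{\eta_k}\le C\gamma\sqrt\eta$.

For (i), let $t_k$ be the net point assigned to $t$ at level $\eta_k$, and expand $G(t)=G(t_0)+\sum_{k\ge1}[G(t_k)-G(t_{k-1})]$. There are at most $e^{2\gamma_k^2}$ possible $k$th terms. By a union bound, all of them are at most $C\gamma_k$ times their standard deviations, outside an event of total probability $e^{-\gamma^2}$. The variances are at most $u$ for $k=0$ and $3\eta_k\Delta(t)$ for $k\ge1$. Summing proves (i).

For (ii), expand $1_U=\sum f_k$ and $1_V=\sum g_l$ in the same way. Then $\|f_0\|^2\le d(U)+\eta\Delta(U)$ and $\|f_k\|^2\le3\eta_k\Delta(U)$, and similarly for $g_l$. The union bound gives $|G(f_k,g_l)|\le C(\gamma_k\gamma_l/\gamma)\|f_k\|\|g_l\|$. Sum over $k$ and $l$. ∎

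Next, let $Z_e$ be finitely many independent centered Gaussians with variances $z_e>0$. Give each sign vector $t=(t_e)$ the energy $F(t)=\Phi(t)-\sum Z_et_e$, where $\Phi$ is independent of $Z$ and may be $+\infty$ at some, but not all, $t$. The minimizer $t^0$ is almost surely unique. For weights $\theta_e\ge0$ define

$$
D(t,t')=\sum_e\theta_e(1-t_et'_e),\qquad Y(t)=\sum_e\frac{\theta_eZ_et_e}{z_e},\qquad\Theta=\sum_e\frac{\theta_e^2}{z_e}.
$$

Call $t$ *stable* if $F(t)\le F(t')+D(t,t')$ for all $t'$.

**Lemma 2.** *For every $t$ of finite energy there is a stable $t'$ with $F(t')+D(t,t')\le F(t)$. For any $f\ge0$, which may also depend on variables independent of $Z$,*

$$
\mathbb E\sum_{t\ \mathrm{stable}}f(t,Z)=\mathbb E\big[f(t^0,Z-\theta t^0)\,e^{Y(t^0)-\Theta/2}\big]. \tag{4}
$$

*In particular, the expected number of stable $t$ with $Y(t)\le y$ is at most $e^{y+\Theta/2}$.*

*Proof.* A minimizer of $F+D(t,\cdot)$ is stable by the triangle inequality. Moreover, $t$ is stable exactly when it minimizes the energy after the shift $Z_e\to Z_e+\theta_et_e$. This shift has likelihood ratio $e^{Y(t)-\Theta/2}$, and summing over $t$ gives (4). The shift raises $Y(t)$ by $\Theta$, which gives the last statement. ∎

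### Entropy of low-lying states

The induction below requires more general Hamiltonians, each with its own excess energy $\Delta$. Let $m$ be a power of two. A Hamiltonian is *$m$-regular on $\Omega$* if it has the form $\Phi(S)-\sum_{i<j\in\Omega}J_{ij}S_iS_j$, where the $J_{ij}$ are independent centered Gaussians, independent of $\Phi$, and

$$
\mathrm{Var}\,J_{ij}\ge\tfrac14\sum_{|i-j|<m'\le m}(m')^{-2\alpha}.
$$

The sum is over powers of two. The value $\Phi=+\infty$ may be used to impose constraints. We say *regular* if $\mathrm{Var}\,J_{ij}\ge\frac13|i-j|^{-2\alpha}$. This implies $m$-regularity for all $m$.

**Proposition 3.** *Let $K$ exceed a constant depending on $\alpha$. Let $\Omega$ be a disjoint union of $q$ arcs of length $m$, and let $H$ be $m$-regular on $\Omega$. With probability at least $1-me^{-K/4}$ there is a set of at most $e^{Kq}$ configurations on $\Omega$ such that every $S$ differs from one of them on at most $m^\alpha\Delta(S)$ sites of $\Omega$.*

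*Proof.* For $m=1$ take all configurations, with no error and no failure probability. For $m>1$ write $H=H_0+W$, where

$$
W(S)=-\sum_B\sum_{i<j\in B}Z_{ij}S_iS_j.
$$

Here $B$ runs over the $q$ arcs, the $Z_{ij}$ are independent with variance $m^{-2\alpha}/4$, and $H_0$ is independent of $W$ and $(m/2)$-regular.

By induction, $H_0$ has a net at every scale $m'<m$, of size at most $e^{Kqm/m'}$. Given $\eta$, choose the largest power of two $m'\le m\eta^{1/\alpha}/2$, or $m'=1$ if there is none. This shows that the configurations are $4Kq$-thin for the distance $m^{-\alpha}\mathrm{ham}_\Omega$ and the excess energy $\Delta_0$ of $H_0$.

Put $u=qm^{1-\alpha}$. Lemma 1(i) applies to $W/\sqrt{m^{1-\alpha}}$ and gives

$$
|W(S)|\le C\sqrt{Ku\eta^{-1/\alpha}\,(u+\eta\Delta_0(S))}\le\tfrac12\Delta_0(S)+b,
$$

where $b=C(\sqrt K\eta^{-1/(2\alpha)}+K\eta^{1-1/\alpha})u$. Choose $\eta$ small and then $K$ large, both depending only on $\alpha$, so that $b\le Ku/100$. Comparing $S$ with a ground state of $H_0$ shows that

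$$
|W|\le\tfrac12\Delta_0+b\quad\Longrightarrow\quad\Delta_0\le2\Delta+4b\ \text{ and }\ |W|\le\Delta+3b. \tag{5}
$$

Now apply Lemma 2 to the patterns $t=(S_iS_j)$ of pairs within the same arc. Let $F(t)$ be the least energy of a configuration with pattern $t$, and take $\theta_e=m^{-\alpha-1}$. Then $\Theta\le2q$ and $Y=-4m^{\alpha-1}W$. For two configurations that differ on $U$,

$$
m^{-\alpha}\sum_B\min(|B\cap U|,|B\setminus U|)\le D\le u/2. \tag{6}
$$

A stable pattern thus has excess energy at most $u/2$, and (5) gives $Y\le2q+0.12Kq$ for it. By Lemma 2 and Markov's inequality, there are at most $e^{Kq/2}$ stable patterns, apart from an additional failure probability $e^{-K/4}$.

Include all $2^q$ orientations of the arcs for each stable pattern. By the first part of Lemma 2 and by (6), these configurations form the required net. The failure probabilities obey $p_m\le\sum_{m'<m}p_{m'}+2e^{-K/4}$ with $p_1=0$, so $p_m\le me^{-K/4}$. ∎

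From now on $K=Cn$, with $C$ so large that each event called *likely* fails with probability at most $L^{-20}$. Fewer than $L^5$ such events are needed simultaneously.

**Corollary 4.** *(i) If $H$ is regular on an arc $P$, it is likely that the configurations are $CK$-thin for $|P|^{-\alpha}\mathrm{ham}_P$ and the cost $\Delta$.*

*(ii) For the model (1) and an arc $A$, it is likely that the subsets of $A$ are $N$-thin for $d_A(U\triangle U')$ and the cost $\Delta(U)$, where $N=Cn^3$.*

*Proof.* For each power of two $m\le|P|$, cover $P$ by $\lfloor|P|/m\rfloor$ disjoint arcs of length $m$ and one further such arc. Combine the two nets from Proposition 3, and choose the scale as in its proof. This gives (i). For (ii), apply (i) to each of the at most $Cn$ pieces with $\eta/(Cn)$ in place of $\eta$, and take the product of the nets. ∎

The next lemma bounds sums of weak couplings evaluated in a ground state that depends on those couplings.

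**Lemma 5.** *Let $\Omega$ be a disjoint union of at most four arcs of length at most $\ell$, and let $H_0$ be regular on each. Let $H=H_0+W$, where $W=-\sum W_{ij}S_iS_j$ involves pairs in $\Omega$. Assume the $W_{ij}$ are independent centered Gaussians, independent of $H_0$, with variances at most $\lambda^2\ell^{-2\alpha}$, where $\lambda\ge1$. Let $\xi(U)$, $U\subset\Omega$, be fixed arrays with*

$$
|\xi_{ij}(U)|\le1,\qquad\|\xi(U)-\xi(U')\|_2^2\le\ell\,|U\triangle U'|.
$$

*It is likely that, for every set $U$ of sites and every $\tau\in(0,1]$,*

$$
\Big|\sum\xi_{ij}(U\cap\Omega)W_{ij}S_i^*S_j^*\Big|\le\tau\Delta(U)+C\lambda^2K\ell^{1-\alpha}/\tau .
$$

*In particular, $|W(S^*)|\le C\lambda^2K\ell^{1-\alpha}$ is likely.*

*Proof.* Put $u=\ell^{1-\alpha}$ and $G(S,S')=\sum\xi_{ij}(U)W_{ij}S_iS_j$, where $U\subset\Omega$ is the set on which $S$ and $S'$ differ. Give pairs $(S,S')$ the sum of the two distances $\ell^{-\alpha}\mathrm{ham}_\Omega$ and the cost $\Delta_0(S)+\Delta_0(S')$. By Corollary 4(i) they are $CK$-thin.

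The variance of $G$ is at most $C\lambda^2u^2$. The variance of an increment is at most $C\lambda^2u$ times the distance. Lemma 1(i) with $\eta=1$ gives

$$
|G(S,S')|\le C\lambda\sqrt{Ku\,[u+\Delta_0(S)+\Delta_0(S')]}.
$$

The same bound for $\xi\equiv1$ and $S'=S$ gives the hypothesis of (5) with $b=C\lambda^2Ku$. Hence $\Delta_0\le2\Delta+C\lambda^2Ku$. Now take $S=S^*$ and $S'=(S^*)^U$, and use the inequality of arithmetic and geometric means. ∎

### Interaction of excitations across a cut

Set $\rho=1/(100n^2)$ and $Q=C\Lambda^2n^8$, with $C$ large. For an arc $A$ define

$$
\Psi_A(U)=\Delta(U)+Q\,d_A(U).
$$

**Proposition 6.** *With probability at least $1-L^{-10}$, for every arc $A$ and all $U\subset A$ and $V\subset A^c$,*

$$
|X(U,V)|\le\rho\,[\Psi_A(U)+\Psi_{A^c}(V)]. \tag{7}
$$

The difficulty is that the low-lying excitations depend on the couplings in $X$. However, an excitation confined to one side feels those couplings only through their row or column sums.

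*Proof.* Fix $A$ and abbreviate $d=d_A(U)+d_{A^c}(V)$.

**Step 1: conditioning.** For a fixed configuration $S$, let $\mathcal G_S$ be generated by all random variables inside $A$ and inside $A^c$, together with the row and column sums of $(J_{ij}S_iS_j)$ on each product $P\times P'$ of pieces of $A$ and $A^c$. The energy $\Delta_S(U)=H(S^U)-H(S)$ is $\mathcal G_S$-measurable whenever $U$ lies on one side of the cut. Abbreviate $e_S=\Delta_S(U)+\Delta_S(V)$.

Define $X_S$ as in (3), with $S$ in place of $S^*$. Write $X_S=\bar X_S+X_S^\circ$, where $\bar X_S=\mathbb E[X_S\mid\mathcal G_S]$. The Gaussian bilinear form $X_S^\circ$ is independent of $\mathcal G_S$.

**Step 2: the conditional mean.** Fix $P$ and $P'$, and let $\ell=\max(|P|,|P'|)$. On $P\times P'$ the distance $|i-j|$ is at least $\ell$ and varies by less than $2\ell$. Hence the entries of $\hat v=v/\min_{P\times P'}v$ lie in $[1,C]$.

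Let $\Pi$ be the orthogonal projection onto arrays of the form $a_i+b_j$. It equals the row mean plus the column mean minus the overall mean. On its range put $\mathcal T\xi=\Pi(\hat v\xi)$, with the product taken entrywise. By Gaussian regression, the conditional mean of $\sum\chi_{ij}J_{ij}S_iS_j$ is $\sum\xi_{ij}J_{ij}S_iS_j$, where $\xi=\mathcal T^{-1}\Pi(\hat v\chi)$.

Since $\hat v\ge1$, the map $\mathcal T^{-1}$ is a contraction in the Euclidean norm. It is also bounded by $C$ in the maximum norm. Indeed, let $\mathcal T\xi=\varphi$ with $\xi_{ij}=a_i+b_j$ and $b$ of mean zero. The Euclidean bound shows that the mean of $|b_j|$ is at most $\|\varphi\|_\infty$. Equating the row means of $\hat v\xi$ and $\varphi$ gives $|a_i|\le C\|\varphi\|_\infty$. Equating the column means then bounds $|b_j|$ in the same way.

On $P\times P'$ we have

$$
\Pi(\hat v1_{U\times V})=\frac1{|P'|}\sum_{l\in V\cap P'}\varphi^l(U)+\frac1{|P|}\sum_{k\in U\cap P}\psi^k(V),
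$$

where

$$
\varphi^l_{ij}(U)=1_U(i)\hat v_{il}-\frac1{|P|}\sum_{k\in U\cap P}\hat v_{kl},\qquad\psi^k_{ij}(V)=1_V(j)\hat v_{kj}.
$$

Up to a constant factor, each array $\mathcal T^{-1}\varphi^l$ and $\mathcal T^{-1}\psi^k$ satisfies the conditions of Lemma 5. Apply that lemma with $W$ consisting of the couplings on $P\times P'$, and with $\lambda=\Lambda$.

Note that $\ell^{1-\alpha}|U\cap P|/|P|\le Cd_A(U\cap P)$, and likewise for $V$. Sum over the at most $Cn^2$ pairs of pieces, using $\tau/(Cn^2)$ in place of $\tau$. We obtain that $S=S^*$ satisfies

$$
|\bar X_S(U,V)|\le\tau e_S+C\Lambda^2n^4d/\tau\qquad\text{for all }U,\ V\text{ and }0<\tau\le1. \tag{8}
$$

**Step 3: the fluctuating part.** Call $S$ *admissible* if (8) holds and if, on each side of the cut, $\Delta_S$ is nonnegative and the subsets are $N$-thin with cost $\Delta_S$. This is a $\mathcal G_S$-measurable event. By Step 2 and Corollary 4, $S^*$ is admissible on an intersection of likely events.

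Across the cut $|i-j|\ge\max(x_i,x_j)$, so $v_{ij}\le\Lambda^2x_i^{-\alpha}x_j^{-\alpha}$. Conditioning does not increase Gaussian variances, so Lemma 1(ii) applies to $X_S^\circ/(4\Lambda)$. Take $\gamma^2\ge N$ and $\eta=(N/\gamma^2)^\alpha\le N/\gamma^2$. For admissible $S$, with conditional probability at least $1-e^{-\gamma^2}$,

$$
|X_S^\circ(U,V)|\le C\Lambda\,(\gamma d+Ne_S/\gamma)\qquad\text{for all }U,V. \tag{9}
$$

Choose $\gamma$ a large multiple of $\Lambda N$, and $\tau=1/2$ in (8). By the identity (3) for $S$, with conditional probability at least $1/2$,

$$
H(S^{U\cup V})-H(S)\ge-Q_1d\quad\text{for all }U,V,\qquad Q_1=C\Lambda^2n^4. \tag{10}
$$

**Step 4: counting.** We use (10) to bound the expected number of relevant $S$. Cut every piece $P$ into at most $3Q_1$ blocks, each a single site or of length at most $|P|Q_1^{-1/\alpha}$. Group the configurations into classes according to their spins at the end sites of the blocks. There are at most $e^{CnQ_1}$ classes.

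The *end arcs* $E$ of a block $B$ are its first $m$ sites and its last $m$ sites, for each power of two $m\le|B|$. If a set $U'$ avoids the end sites of $B$, then

$$
|B|^{-\alpha}|U'\cap B|\le8\sum_E|E|^{-\alpha-1}|E\cap U'|\,|E\setminus U'|. \tag{11}
$$

To see this Hardy-type inequality, let $f_m$ be the fraction of $U'$ in the arc of length $m$ at one end, so that $f_1=0$. At the first scale where $f_m>1/2$ we have $f_m\le3/4$. Therefore

$$
f_m\le4\max_{m'\le m}\min(f_{m'},1-f_{m'})\le8\max_{m'\le m}f_{m'}(1-f_{m'}).
$$

The two largest end arcs cover $B$, and $m^{1-\alpha}$ decreases with $m$. This proves (11).

For each end arc $E$, extract from the couplings inside $E$ independent components $Z^E_{ij}$ of variance $|E|^{-2\alpha}/4$. The total variance removed from a pair is at most $\frac23|i-j|^{-2\alpha}$, which (2) allows. Apply Lemma 2 in each class to these variables, with $\theta^E_{ij}=4|E|^{-\alpha-1}$. The class and the pattern together determine $S$.

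On a block with more than one site, $Q_1x_i^{-\alpha}\le|B|^{-\alpha}$. Thus (10) and (11) imply that $S$ is stable in its class. There are at most $Cn^2Q_1$ end arcs. Each contributes at most $32$ to $\Theta$ and, by Lemma 5 with $\lambda=1$, at most $CK$ to $Y(S^*)$. Hence $Y(S^*)\le y:=Cn^3Q_1$.

Let $\mathcal A_S$ be the event that $S$ is admissible and $Y(S)\le y$. It is $\mathcal G_S$-measurable, so Step 3 and Lemma 2 give

$$
\sum_S\mathbb P(\mathcal A_S)\le2\sum_S\mathbb P\big(S\text{ is stable in its class},\,Y(S)\le y\big)\le e^{C\Lambda^2n^7}.
$$

**Step 5: conclusion.** Use (9) again, now with $\gamma$ a large multiple of $\Lambda n^5$. The probability that some $S$ satisfies $\mathcal A_S$ and violates (9) is at most $e^{-\gamma^2+C\Lambda^2n^7}\le L^{-20}$. So (9) holds for $S^*$, and its coefficient of $e_{S^*}$ is at most $\rho/2$. Add (8) with $\tau=\rho/2$. The total coefficient of $d$ is at most $C\Lambda^2n^6\le\rho Q$. A union bound over $A$ completes the proof. ∎

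## 4. Algorithms

### Recursion with pruning: parts (a) and (b)

We use the halving tree of the whole ring. A node at depth $j$ has *height* $n-j$. Put

$$
\delta=n\rho,\qquad\zeta=\tfrac12\,5^{-n}L^{-\alpha},\qquad M=\lceil e^{12NQ/\delta}\rceil.
$$

The procedure $\mathrm{Solve}(I)$ receives a configuration outside $I$ and returns a list of configurations on $I$. For a single site it returns both spin values. For a node with children $A$ and $B$ it does the following.

1. **Iterate.** Start from one arbitrary candidate on $I$. In each round, take every current candidate $(S_A,S_B)$, call $\mathrm{Solve}(A)$ with $S_B$ fixed, and call $\mathrm{Solve}(B)$ with $S_A$ fixed. All pairs of outputs become candidates for the next round. Perform $T=Cn$ rounds. At the root, return the final candidate of lowest energy and stop.

2. **Prune.** Order the final candidates by increasing energy, with the given exterior. Measure distances by $Qd_I$ of the set of disagreement, and put $\varepsilon_j=2^{-j}QL$. At level $0$ keep the first candidate. For each candidate kept at level $j$, scan in order the candidates within distance $\varepsilon_j$ of it. Keep one at level $j+1$ if it is farther than $\varepsilon_{j+1}$ from all those kept earlier in that scan, and end the scan once $M$ have been kept. Stop at the first level with $\varepsilon_j\le\zeta$, and return everything that was kept.

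There are $O(n)$ levels, so a returned list has at most $M^{Cn}\le\exp(C\Lambda^2n^{13})$ entries. A node therefore makes at most $\exp(C\Lambda^2n^{14})$ recursive calls. The total time is at most $\exp(C\Lambda^2n^{15})$ for every input.

To prove correctness, assume Corollary 4(ii) for all arcs, Proposition 6, and $\sum|J_{ij}|\le L^3$. These hold with probability tending to one. We identify a configuration with the set on which it differs from $S^*$.

Let $A$ and $B$ be the children of $I$. For $U\subset A$ and $V\subset B$ we have $d_{A^c}(V)\le d_B(V)$ and $d_I(U\cup V)\le d_A(U)+d_B(V)$. Hence (3) and (7) give

$$
|X(U,V)|\le\rho[\Psi_A(U)+\Psi_B(V)],\qquad\Psi_I(U\cup V)\le(1+\rho)[\Psi_A(U)+\Psi_B(V)]. \tag{12}
$$

The second inequality is needed only below the root.

For a node $I$ of height $k$, let $a_k=(1+\rho)^{n-k}-1\le2\delta$. The influence of an exterior error $V\subset I^c$ is measured by

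$$
R_I(V)=\sum_\pm\max_{U\subset I}\,[\pm X(U,V)-a_k\Psi_I(U)]\ge0 .
$$

At the root put $R_I=0$.

**Lemma 7.** *Below the root, for every exterior error $V$, the list returned by $\mathrm{Solve}(I)$ contains a set $U$ with $\Psi_I(U)\le4kR_I(V)+5^k\zeta$.*

*Proof.* At a leaf take $U=\emptyset$. Otherwise argue by induction, and write $R=R_I(V)$.

*Iteration.* Define

$$
R'_A=\sum_\pm\max_{U\subset A}[\pm X(U,V)-(1+\rho)a_k\Psi_A(U)],
$$

and $R'_B$ likewise. Since $X$ is additive in $U$, (12) gives $R'_A+R'_B\le R$. Since $a_{k-1}=(1+\rho)a_k+\rho$, it also gives

$$
R_A(V\cup V')\le R'_A+2\rho\Psi_B(V')\qquad\text{for }V'\subset B,
$$

and the same with $A$ and $B$ interchanged.

In each round follow the pair supplied by the induction hypothesis. Let $p_s$ be its value of $\Psi_A+\Psi_B$ after round $s$. Then

$$
p_{s+1}\le4(k-1)(R+2\rho p_s)+2\cdot5^{k-1}\zeta .
$$

The bound $|X|\le4L^3$ shows that $p_1$ is at most polynomial in $L$. After $T=Cn$ rounds,

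$$
p_T\le\frac{4(k-1)R+2\cdot5^{k-1}\zeta}{1-8\delta}+\zeta. \tag{13}
$$

Let $U$ be this final candidate, and let $\psi=\Psi_I(U)\le(1+\rho)p_T$.

*Pruning.* Suppose $U'$ is within distance $s$ of $U$ and its energy with exterior $V$ is no higher. By (3), $\Delta(U')\le\Delta(U)+X(U',V)-X(U,V)$. The definition of $R$ then gives

$$
\Psi_I(U')\le\frac{(1+2\delta)\psi+R+s}{1-2\delta}. \tag{14}
$$

At level $0$, the kept candidate is within $\varepsilon_0$ of $U$ and has no higher energy. Suppose the same holds at level $j$, and that $\varepsilon_j\ge\delta(\psi+R)$. Consider the scan around that candidate. By (14) with $s=2\varepsilon_j$, every $U'$ scanned no later than $U$ has $\Delta(U')\le3\varepsilon_j/\delta$.

Thinness with $\eta=\delta/(12Q)$ places all these sets within $\varepsilon_{j+1}/2$ of a net of at most $M$ points. At most $M$ of them can therefore be pairwise farther apart than $\varepsilon_{j+1}$. So the scan either keeps $U$, or keeps an earlier candidate within $\varepsilon_{j+1}$ of $U$. The property thus passes to level $j+1$.

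It follows that the output contains a $U'$ obeying (14) with $s=\delta(\psi+R)+\zeta$. Since $\delta\le1/100$,

$$
\frac{(1+3\delta)(1+\rho)}{(1-2\delta)(1-8\delta)}\le1+20\delta .
$$

Inserting (13) gives

$$
\Psi_I(U')\le[4(k-1)(1+20\delta)+1.04]\,R+(2.4\cdot5^{k-1}+2.3)\,\zeta\le4kR+5^k\zeta,
$$

where we used $k\delta\le1/100$. ∎

The derivation of (13) also applies at the root, with $V=\emptyset$ and $R'_A=R'_B=R=0$. It gives $p_T\le5^n\zeta<L^{-\alpha}$. A nonempty error set has $\Psi\ge L^{-\alpha}$. Hence $S^*$ is among the final candidates, and the algorithm returns a ground state. This proves (a) and (b).

### Merging stable states: part (c)

Let $\sigma>2$, so that $\alpha=\sigma$ and $\Lambda\le C$. For a node $I$, let $H_I$ contain only the terms of (1) inside $I$. Fix a large constant $C_1$ and put

$$
w=\lceil(2C_1K)^{1/(\sigma-1)}\rceil=o(\log L).
$$

Below the root, group the configurations on $I$ into at most $4^w$ classes according to their first $w$ and last $w$ spins. A nearest-neighbor bond $e$ of $I$ has $l_e$ sites of $I$ to its left and $r_e$ to its right. Call it *free* if $l_e,r_e\ge w$. Set

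$$
\theta_e^I=C_1K(l_e^{1-\sigma}+r_e^{1-\sigma})
$$

on free bonds, and $\theta_e^I=0$ on the others. Then $\theta_e^I\le1$ and, because $\sigma>2$, $\sum_e\theta_e^I\le Cw$.

Call a configuration *$I$-stable* if it is stable for $H_I$ within its class, in the sense of Lemma 2 applied to the nearest-neighbor couplings. Since $Y\le\sum_e\theta_e^I|\epsilon_e|$, we have $\mathbb Ee^{2Y(t^0)}\le e^{Cw}$. By (4), the number $\nu_I$ of $I$-stable configurations satisfies

$$
\mathbb E\nu_I\le e^{Cw}=L^{o(1)}. \tag{15}
$$

At the root we use only $S^*$, with no classes and $\theta^I=0$.

**Lemma 8.** *With probability tending to one, at every node $I$, each $I$-stable configuration restricts to stable configurations of both children.*

*Proof.* By symmetry, consider the left child $A$, with sibling $B$. For a free bond $e$ of $A$, let $\Gamma_e(S)$ be the sum of $J_{ij}S_iS_j$ over $j\in B$ and over the sites $i$ between $e$ and a fixed central bond of $A$. We measure $l_e$ and $r_e$ in $A$. These sites are at distance at least $y_e$ from $B$, where $y_e=r_e/2$ if $I$ is below the root and $y_e=\min(l_e,r_e)$ if $I$ is the root. No nearest-neighbor coupling occurs in $\Gamma_e$.

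Split these couplings into ranges $\ell\le|i-j|<2\ell$, with $\ell$ a power of two. Each range involves at most four arcs of length at most $2\ell$. Apply Lemma 5 to each range and sum. For the minimizer of $H_I$ in a fixed class, we get

$$
|\Gamma_e|\le CKy_e^{1-\sigma}\qquad\text{for all free }e, \tag{16}
$$

except with probability $L^{-18}$.

The shift in (4) does not change $\Gamma_e$. By the Cauchy–Schwarz inequality, the expected number of $I$-stable configurations violating (16) is at most $e^{Cw}L^{-9}$. So, with probability tending to one, (16) holds for all stable configurations at all nodes.

Now $|B|\ge|A|/2$. Below the root this gives $\theta_e^A-\theta_e^I\ge\frac13C_1Kr_e^{1-\sigma}$, while at the root $\theta_e^I=0$. For $C_1$ large, in both cases, $|\Gamma_e|\le\theta_e^A-\theta_e^I$.

Let $S$ be $I$-stable, and let $U\subset A$ avoid the first and last $w$ sites of $A$. Write $\partial U$ for the bonds with exactly one end in $U$. All of them are free. Summation by parts gives

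$$
\Big|\sum_{i\in U,\,j\in B}J_{ij}S_iS_j\Big|\le\sum_{e\in\partial U}|\Gamma_e(S)|.
$$

Therefore

$$
H_A(S^U)-H_A(S)\ge-2\sum_{e\in\partial U}\big(\theta_e^I+|\Gamma_e(S)|\big)\ge-2\sum_{e\in\partial U}\theta_e^A,
$$

which is $A$-stability. ∎

The algorithm works upward from the leaves. At a node $I$ it forms all pairs from the lists of the two children and sorts them by $H_I$. It discards a candidate $S$ if some previously kept $S'$ in the same class has $H_I(S)>H_I(S')+D(S,S')$. At the root it returns the pair of lowest energy.

Assume the conclusion of Lemma 8. By induction, all $I$-stable configurations occur among the candidates, and none is discarded. An unstable candidate $S$ is discarded because of the stable minimizer of $H_I+D(S,\cdot)$ in its class, which precedes it. The lists are therefore exactly the sets of stable configurations, and the output is a ground state.

The cost at a node is $O\big(\nu_A\nu_B(|I|^2+\nu_I|I|)\big)$. The numbers $\nu_A$ and $\nu_B$ depend on disjoint sets of couplings and are independent. By (15) and Markov's inequality, with probability tending to one,

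$$
\sum_I\nu_A\nu_B|I|^2\le L^{2+o(1)},\qquad\sum_I\nu_A\nu_B\le L^{1+o(1)},\qquad\sum_{I\text{ below the root}}\nu_I|I|\le L^{1+o(1)}.
$$

The total cost is at most a constant times the first sum plus the product of the other two. This proves (c). ∎

## 5. Conclusions

The exponential running times reported in [2] for $\sigma\lesssim2$ are not intrinsic to the model when $\sigma>1/2$. Exact ground states of typical samples can be found in quasi-polynomial time for all $\sigma>1$, and in time $\exp(L^\varepsilon)$ for every $\varepsilon>0$ at $\sigma=1$. The time remains subexponential throughout the range $1/2<\sigma<1$, where the chain has spin-glass order. For $\sigma>2$, the exponent $2+o(1)$ is essentially that of reading the input, compared with the measured value $5.3$ at $\sigma=3$.

These are asymptotic upper bounds. The constants are large, the power $15$ has not been optimized, and the algorithms have not been implemented. Unlike branch, cut and price, they provide no certificate of optimality for an individual sample. Whether polynomial time is possible for $1<\sigma\le2$, and whether the exponent $2-2\sigma$ can be lowered for $\sigma<1$, remain open.
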